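\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]

\def\bX{\mathbf{X}}
\def\bbP{\mathbb{P}}
\def\bbQ{\mathbb{Q}}
\def\bbE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\ind{\mathbf{1}}
\def\hb{\widehat\beta}
\def\hth{\widehat\theta}
\def\hw{\widehat w}

\title{\bf Selective Inference for Sparse Mixed Graphs\\ after Any Selection Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networks are often estimated from a mixture of binary, ordinal and continuous
variables, by pipelines that combine screening, penalized regression and tuning.
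Confidence intervals for the reported edges should be valid conditional on this
selection. Existing conditional methods for graphs treat a particular algorithm,
and rely on Gaussian data or on a fixed dimension.

We construct a pivot that is valid after every selection rule that can be rerun,
including when the number of nodes $p$ far exceeds the sample size $n$. The rule
uses all the data and need not be randomized. We embed the data in a random path
along which about $\sqrt n$ entries of one column switch their values, and we
derive the exact conditional law of the observed position on this path. For regular
mixed graphical models of degree $d$, the error in conditional coverage vanishes
uniformly over all rules when $d\log(np)=o(\sqrt n)$ and $\log^5(np)=o(n)$. This
is the order of sparsity needed for an edge fixed in advance. For every rule, the
intervals have length of order $n^{-1/2}$ on outputs of non-vanishing probability,
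and they attain the nodewise efficiency bound when the output is stable.
\end{abstract}

\section{Introduction}

Network models describe a mental disorder through the conditional dependencies
among its symptoms \citep{borsboom}. The data used to fit them are rarely of one
type. A mobile health study may record yes/no answers, ratings on a short scale and
continuous sensor summaries, and it may have more variables than participants. The
reported graph usually results from several steps: variables are screened, nodewise
regressions are fitted, penalties are tuned, and unstable edges are removed.

Whether such graphs replicate is disputed \citep{forbes}. One source of failure is
that an edge tends to be reported when chance has inflated its estimate.
Conditional selective inference corrects for this by requiring that an interval
cover its target given the outcome of selection \citep{fithian,lee}. \citet{huang}
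obtained such intervals for randomized neighborhood selection. Their pivot is built
on the Wishart density, so it requires Gaussian data with $n\ge p$, and they leave
mixed data as an open problem.

This paper answers a more general question. Suppose that we can form an interval
for an edge named in advance. Can we also do so after an arbitrary algorithm has
chosen the edge, without changing the algorithm or withholding data from it? We
show that we can, at the same order of sparsity. The adjustment needs an estimate
of the conditional law of one endpoint, with error $o(n^{-1/4})$. It needs no
description of the selection event, no normal approximation for the inputs of the
algorithm, and no estimate of the joint law of the $p$ nodes.

Section \ref{sec:bg} introduces the model, shows why the usual Gaussian adjustment
fails in high dimensions, and discusses earlier work. Section \ref{sec:method}
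derives an exact adjustment and a pivot. Section \ref{sec:graphs} gives coverage
and length guarantees for sparse graphs, and Section \ref{sec:con} concludes.
Longer proofs are in the Appendix.

\section{Background and contributions}
\label{sec:bg}

\subsection{Mixed graphical model}

Let $X=(X^{[1]},\dots,X^{[p]})$ have a law proportional to
$$
\exp\Big\{\sum_{j<k}\theta_{jk}x_jx_k+\sum_j\gamma_j^\top t_j(x_j)\Big\}
\prod_{j}\nu_j(dx_j),
$$
where the measures $\nu_j$ and the vector-valued functions $t_j$ are known
\citep{yang14,chen}. For a Gaussian node $t_j(y)=(y,y^2)$, and for an ordinal node
$t_j$ lists the indicators of all levels but one. Nodes $j$ and $k$ are
conditionally independent given the others exactly when $\theta_{jk}=0$.

We use the model only through its nodewise conditional laws. Fix $j$, and write
$y$ for $X^{[j]}$ and $x$ for the remaining coordinates $X^{[-j]}$. Given $x$, the
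law of $y$ is the member $b=\beta$ of the family
\begin{equation}
\exp\{b^\top T(y,x)-\psi(b,x)\}\,\nu_j(dy),
\qquad T(y,x)=\big(yx,\ t_j(y)\big),
\label{eq:node}
\end{equation}
where $\beta=((\theta_{jk})_{k\ne j},\gamma_j)$ and $\psi$ is the log normalizing
constant. Coordinates are labeled so that $\beta_k=\theta_{jk}$.

\subsection{Selecting edges}

The data matrix $\bX$ has $n$ independent rows distributed as $X$. A
\emph{selection rule} is any measurable map $\cA$, with values in a standard Borel
space, that produces an output
$$O=\cA(\bX,\omega).$$
Here $\omega$ is an optional random seed, independent of $\bX$. We only require
that $\cA$ can be rerun on other data with the same seed.

Examples include neighborhood selection \citep{mb}, its randomized version, the
graphical lasso, and any combination of these with cross-validation or resampling.
The analyst chooses how much to condition on. The output may be the whole selected
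edge set $\widehat E$, or only the indicator that a given edge belongs to it.

\subsection{Related work and our contributions}

The usual approach to non-Gaussian data adds noise to the inputs of the rule,
treats those inputs as jointly normal, and applies the Gaussian adjustment
\citep{tian}. The following example shows that this cannot work for general rules
when $p\gg n$.

\begin{proposition}
\label{prop:fail}
Let $\bX$ have independent uniform $\pm1$ entries, and let $S=\bX^\top\bX$. For
$j<k$ let $R_{jk}=S_{jk}/\sqrt n+\tau W_{jk}$, where the $W_{jk}$ are independent
standard normal variables. Then
$\bar R=\sqrt n\,(p-2)^{-1}\sum_{l\ge3}R_{1l}R_{2l}$ satisfies
$$\bbE\big(\bar R-S_{12}/\sqrt n\big)^2\le 3(1+\tau^2)^2\,n/(p-2).$$
\end{proposition}

\begin{proof}
Given the first two columns, the products $R_{1l}R_{2l}$ are independent with mean
$S_{12}/n$. Each factor has fourth moment at most $3(1+\tau^2)^2$, which therefore
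bounds the variance of each product.
\end{proof}

Let $z$ be the upper $\alpha/2$ normal quantile, and report the edge $(1,2)$ when
$\bar R>2z$. Every input to this rule is uncorrelated with $S_{12}$. The Gaussian
adjustment, computed with the true covariance, therefore leaves the test
$|S_{12}|>z\sqrt n$ unchanged. Yet if $p/n\to\infty$ with $\tau$ fixed, this test
rejects the true hypothesis $\theta_{12}=0$ with conditional probability tending
to one.

Conditional inference after the graphical lasso is studied by \citet{taylor} and
\citet{gug}, with asymptotics in fixed dimension. \citet{perry} treat penalized
M-estimators by adding noise at the selection step. For general algorithms,
\citet{liu} learn the selection probability from bootstrap reruns. Their guarantee
assumes that this probability is a Lipschitz function of asymptotically normal
summaries, and that it is estimated accurately. Other methods that rerun the
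algorithm are developed by \citet{liupan}, \citet{he} and \citet{gunsilius}. To our
knowledge, none of these works gives a guarantee that is uniform over all rules for
non-Gaussian graphs with $p\gg n$. Debiased estimators \citep{vdg,ren,yang18} do
cover $p\gg n$, but for an edge fixed in advance.

We make three contributions.
\begin{enumerate}
\item We derive an exact adjustment for every rule and every type of node
(Proposition \ref{prop:exact}). It gives a pivot whose error is controlled in
finite samples by a statistic that does not depend on the rule
(Theorem \ref{thm:pivot}).
\item In sparse mixed graphs, we prove coverage for each selected edge, conditional
on the entire selected graph (Theorem \ref{thm:cover}).
\item We show that, for every rule, the pivot is asymptotically a truncated
Gaussian pivot with the efficient nodewise variance, and we bound the length of
the intervals (Theorem \ref{thm:length}).
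\end{enumerate}

Several ideas in the construction come from elsewhere. \citet{lee} and
\citet{huang} restrict the data to a line, and our path takes the place of that
line. Putting the observed data at a random position in a simulated sequence is due
to \citet{besag}, and a randomly placed window appears in slice sampling
\citep{neal}. Resampling a variable from its conditional law underlies
\citet{candes}, and estimated laws are used by \citet{barber}. Our switching rates
are the positive and negative parts of a score, as in the zig-zag sampler
\citep{bierkens}. The pilot estimators follow \citet{negahban} and \citet{cai}.

\section{Method}
\label{sec:method}

\subsection{Some basics}

Fix an edge $(j,k)$ and write $\theta=\theta_{jk}$. We designate a small fraction
of the rows as \emph{pilot} rows and number the others $1,\dots,m$. This division
is used only for inference. The selection rule sees all $n$ rows.

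Let $y_i$ be entry $j$ of row $i$, and let $x_i$ be the rest of that row. Let $\cF$
be the $\sigma$-field generated by the pilot rows, by $x_1,\dots,x_m$ and by
$\omega$. Given $\cF$, the $y_i$ are independent, with laws that we denote by
$P_i$. From the pilot rows and the $x_i$ we compute
\begin{itemize}
\item an estimate $\hth$ of $\theta$;
\item estimates $Q_i$ of $P_i$, with the same null sets as $P_i$;
\item score functions $g_i$ with $\int g_i\,dQ_i=0$.
\end{itemize}
Section \ref{sec:setup} gives concrete choices. The present section holds for any
choice and does not use the parametric form \eqref{eq:node}.

Define functions $\ell_i$, up to additive constants, by
\begin{equation}
\frac{dP_i}{dQ_i}(y)\ \propto\ \exp\{(\theta-\hth)g_i(y)+\ell_i(y)\}.
\label{eq:ell}
\end{equation}
Thus $\ell_i$ is the part of the estimation error that the parameter of interest
does not account for. Let $g_i^+$ and $g_i^-$ be the positive and negative parts
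of $g_i$. They have a common $Q_i$-integral $\kappa_i$. When $\kappa_i>0$, we
define the probability measures
$$Q_i^{\pm}(dy)=\kappa_i^{-1}g_i^{\pm}(y)\,Q_i(dy).$$

\subsection{A random path through the data}
\label{sec:path}

Fix a window length $L>0$. Independently of $(\bX,\omega)$, draw $U$ uniformly from
$[0,L]$ and draw independent standard exponential variables $E_1,\dots,E_m$. For
each $i$ with $g_i(y_i)\ne0$, proceed independently as follows.
\begin{enumerate}
\item Draw a partner $y_i'$ from $Q_i^+$ if $g_i(y_i)<0$, and from $Q_i^-$ if
$g_i(y_i)>0$.
\item Set the switching time $\tau_i=U-\sqrt m\,E_i/g_i(y_i)$.
\item For $t<\tau_i$, let $y_i(t)$ be the member of $\{y_i,y_i'\}$ with negative
score. For $t\ge\tau_i$, let it be the member with positive score.
\end{enumerate}
If $g_i(y_i)=0$, set $y_i(t)=y_i$ for all $t$.

Let $\bX(t)$ be the data matrix with each $y_i$ replaced by $y_i(t)$, and let
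$\Pi=(\bX(t))_{0\le t\le L}$. The path passes through the observed data, because
$\bX(U)=\bX$. Along it, the score statistic
$$Z(t)=\frac1{\sqrt m}\sum_{i=1}^m g_i(y_i(t))$$
is nondecreasing. When the scores are of order one, about $L\sqrt m$ entries switch
inside the window.

\subsection{An exact adjustment for any selection rule}

The path does not record which of its points is the observed one. We condition on
the path and base inference on the position $U$. The positions compatible with the
observed output form the set
$$\cT=\{t\in[0,L]:\ \cA(\bX(t),\omega)=O\}.$$
For $\vartheta\in\mathbb R$, define
\begin{equation}
f_\vartheta(t)=\exp\Big\{\sqrt m\,(\vartheta-\hth)Z(t)-\int_0^tZ(s)\,ds\Big\},
\qquad
\Lambda(t)=\sum_{i=1}^m\ell_i(y_i(t)).
\label{eq:f}
\end{equation}

\begin{proposition}
\label{prop:exact}
Given $(\cF,\Pi)$, the position $U$ has density proportional to
$f_\theta e^{\Lambda}$ on $[0,L]$. For every selection rule, its density given
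$(\cF,\Pi,O)$ is proportional to
$$f_\theta(t)\,e^{\Lambda(t)}\,\ind_{\cT}(t).$$
\end{proposition}

\begin{proof}
Given $\cF$ and $U=u$, the paths $y_i(\cdot)$ on $[0,L]$ are independent. Consider
one of them, drop the index $i$, and put $\rho=dP/dQ$ and $h=g/\sqrt m$.

The law of a path that is constant at $y$ is
$$
\rho(y)\,Q(dy)\,e^{-(L-u)h^-(y)-uh^+(y)}
=\rho(y)\,e^{-uh(y)}\cdot\big[e^{-Lh^-(y)}Q(dy)\big].
$$
Otherwise the path switches at some $\tau\in(0,L)$, from a value $y^-$ with
negative score to a value $y^+$ with positive score. The observed value is $y^-$
if $\tau>u$ and $y^+$ if $\tau<u$. In these two cases the law of $(y^-,y^+,\tau)$
is, respectively,
\begin{align*}
&\rho(y^-)\,Q(dy^-)\ h^-(y^-)\,e^{-(\tau-u)h^-(y^-)}\,d\tau\ Q^+(dy^+),\\
&\rho(y^+)\,Q(dy^+)\ h^+(y^+)\,e^{-(u-\tau)h^+(y^+)}\,d\tau\ Q^-(dy^-).
\end{align*}
Since $h^\pm\,dQ=(\kappa/\sqrt m)\,dQ^\pm$, both expressions equal
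$$
\rho(y(u))\,e^{-\int_0^uh(y(s))ds}\cdot
\Big[\frac{\kappa}{\sqrt m}\,e^{\tau h(y^-)}\,Q^-(dy^-)\,Q^+(dy^+)\,d\tau\Big].
$$
The measures in square brackets do not depend on $u$. Hence the path has density
$\rho(y(u))\exp\{-\int_0^uh(y(s))ds\}$ with respect to a measure free of $u$.

By \eqref{eq:ell}, the product of these densities over $i$ is proportional to
$f_\theta(u)e^{\Lambda(u)}$. As $U$ is uniform, Bayes' rule gives the first claim.
Given $(\cF,\Pi)$, the output $O=\cA(\bX(U),\omega)$ is a function of $U$ with
finitely many values. Conditioning on it restricts $U$ to $\cT$.
\end{proof}

\subsection{Pivot for selective inference}

In Proposition \ref{prop:exact}, the nuisance parameters enter only through
$\Lambda$. We omit this factor and define
\begin{equation}
F(\vartheta)=\frac{\int_{\cT\cap[0,U]}f_\vartheta(t)\,dt}
{\int_{\cT}f_\vartheta(t)\,dt},
\qquad
\cC_{jk}=\{\vartheta:\ \alpha/2\le F(\vartheta)\le1-\alpha/2\}.
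\label{eq:pivot}
\end{equation}
For $\vartheta'>\vartheta$ the ratio $f_{\vartheta'}/f_\vartheta$ is nondecreasing
in $t$. Therefore $F$ is nonincreasing and $\cC_{jk}$ is an interval.

The omission is harmless because few entries change. If the $\ell_i$ have size
$\varepsilon$ and are nearly orthogonal to the scores, then $\sqrt m$ switches
change $\Lambda$ by about $m^{1/4}\varepsilon$. To state this precisely, let
$a_i=|g_i(y_i)|/\sqrt m$. For functions $\phi=(\phi_i)$ determined by $\bX$, put
$\xi_i=\phi_i(y_i')-\phi_i(y_i)$, with $\xi_i=0$ if $a_i=0$. Define
\begin{gather*}
D^+(\phi)=\sum_{i:\,g_i(y_i)<0}a_i\,\bbE[\xi_i\mid\bX],\qquad
D^-(\phi)=-\sum_{i:\,g_i(y_i)>0}a_i\,\bbE[\xi_i\mid\bX],\\
V(\phi)=\sum_ia_i\,\bbE[\xi_i^2\mid\bX],\qquad \Gamma=\sum_ia_i^3 .
\end{gather*}
The terms $D^\pm$ are the drifts of $\sum_i\phi_i(y_i(t))$ on the two sides of
$U$, and $V$ is its variance per unit time. For a slope $c$, set
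$$
\cE(\phi,c)=L\max_\pm|D^\pm(\phi)-c|+\big(4+\sqrt{L^3\Gamma}\big)\sqrt{L\,V(\phi)},
$$
with $\cE(\phi,c)=\infty$ if $V(\phi)=\infty$. This statistic does not depend on
the selection rule.

\begin{theorem}
\label{thm:pivot}
For every selection rule and every $\alpha\in(0,1)$, almost surely,
$$
\big|\bbP(\theta\in\cC_{jk}\mid O)-(1-\alpha)\big|
\le\bbE\big[\min\{1,\,2\cE(\ell,0)\}\mid O\big].
$$
In particular, conditional coverage is exact when every $\ell_i$ is constant.
\end{theorem}

\begin{proof}
Let $B=\sup_t\Lambda(t)-\inf_t\Lambda(t)$ over $[0,L]$, and condition on
$(\cF,\Pi,O)$. If $U$ had density proportional to $f_\theta\ind_\cT$, then
$F(\theta)$ would be uniform. By Proposition \ref{prop:exact}, the true density is
at least $e^{-B}$ times this one. Their total variation distance is thus at most
$\min\{1,B\}$, and the left side of the claim is at most
$\bbE[\min\{1,B\}\mid O]$. Lemma \ref{lem:path} in the Appendix gives
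$\bbE[B\mid\bX,\omega]\le2\cE(\ell,0)$. Since $O$ is a function of $(\bX,\omega)$,
Jensen's inequality completes the proof.
\end{proof}

The theorem allows any estimator of the conditional law, including nonparametric
ones. Suppose that $Q_i=Q(\cdot\mid x_i)$ and $g_i=g(\cdot,x_i)$, where $Q$ and $g$
are computed from the pilot rows, and write $\ell_i=\ell(\cdot,x_i)$. Let $\bbQ$
be the law of a row in which $x$ has its true distribution and $y$ is drawn from
$Q(\cdot\mid x)$. Let $\rho$ be the density of the true law of a row with respect
to $\bbQ$.

\begin{corollary}
\label{cor:np}
Let $\varepsilon\ge m^{-1/2}$ and $1\le L\le m^{1/6}$. Suppose that, almost surely
over the pilot rows, $|g|\le K$, $\rho\le K$, and
$$\|\rho-1\|_{L_2(\bbQ)}\le\varepsilon,\qquad
\|\ell\|_{L_2(\bbQ)}\le\varepsilon,\qquad
|\bbE_{\bbQ}\,g\ell|\le\varepsilon^2 .$$
Then, for a constant $C$ depending only on $K$ and for every selection rule,
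$$\bbE\big|\bbP(\theta\in\cC_{jk}\mid O)-(1-\alpha)\big|
\le C\sqrt L\,m^{1/4}\varepsilon .$$
\end{corollary}

The last assumption is the usual orthogonality of a debiased score. The proof is
in the Appendix.

\subsection{Algorithm for computing selective inference}

For a selected edge $(j,k)$, the computation has four steps.
\begin{enumerate}
\item Fit $\hth$, $Q_i$ and $g_i$ on the pilot rows.
\item Draw the path of Section \ref{sec:path}. Its switching times divide $[0,L]$
into segments on which $\bX(t)$ is constant.
\item Run the selection rule once on each segment. Let $\cT$ be the union of the
segments that reproduce $O$.
\item Evaluate \eqref{eq:pivot}, and invert $F$ by bisection.
\end{enumerate}
On each segment $\log f_\vartheta$ is linear in $t$, so the integrals have closed
forms. The same reruns serve all values of $\vartheta$. Given the data, their
expected number is at most $1+L\sum_ia_i$, which is of order $L\sqrt n$ when the
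scores are of order one.

\section{Guarantees for sparse graphs}
\label{sec:graphs}

\subsection{Setup}
\label{sec:setup}

For node $j$, let $\bbP_b$ be the law under which $x$ has its true distribution and
$y$ follows \eqref{eq:node}. Write
$$\bar T_b=T(y,x)-\bbE_b[T\mid x],\qquad H(b)=\bbE_b\,\bar T_b\bar T_b^\top .$$
We assume the following for all nodes $j$ in a set $J$, with a constant $K\ge1$
and an integer $d\ge1$.
\begin{enumerate}
\item[(A1)] The vector $\beta$ has at most $d$ nonzero entries, and $t_j$ has at
most $K$ coordinates.
\item[(A2)] If $\|b-\beta\|_1\le1/K$, then $\psi(b,\cdot)$ is finite and
$\|u^\top\bar T_b\|_{L_s(\bbP_b)}\le Ks\|u\|_2$ for all $u$ and all $s\ge1$.
\item[(A3)] If $\|b-\beta\|_1\le1/K$, then $H(b)$ is invertible and each column of
$H(b)^{-1}$ has $\ell_1$ norm at most $K$.
\end{enumerate}
Condition (A2) asks for sub-exponential scores. It holds if $X^{[-j]}$ is a
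sub-Gaussian vector, $\|\beta\|_2$ is bounded, and either $y$ and $t_j(y)$ are
bounded or node $j$ is Gaussian with bounded conditional variance. There is no
minimum signal condition. Only one endpoint of an edge needs to lie in $J$.

We use two disjoint pilot samples of $n_0$ rows each, so $m=n-2n_0$. Put
$$q=\log(np),\qquad\lambda=\sqrt{q/n_0},\qquad r=L\,d\,q\sqrt n/n_0 .$$
On the first pilot sample, compute the nodewise Lasso
$$
\hb\in\arg\min_b\ \frac1{n_0}\sum_i\{\psi(b,x_i)-b^\top T(y_i,x_i)\}
+C_1\lambda\|b\|_1 .
$$
Let $\widehat H$ be the average of $\operatorname{Cov}_{\hb}(T\mid x_i)$ over the
second pilot sample. With $e_k$ the $k$th coordinate vector, compute
$$
\hw\in\arg\min\{\|w\|_1:\ \|\widehat Hw-e_k\|_\infty\le C_2\lambda\},
\qquad v=\hw/\hw_k .
$$
We take $\hth=\hb_k$, let $Q_i$ be the law \eqref{eq:node} at $(\hb,x_i)$, and set
$g_i(y)=v^\top\bar T_{\hb}(y,x_i)$. If any of these quantities is undefined, we
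report $\cC_{jk}=\mathbb R$.

\subsection{Coverage}

\begin{theorem}
\label{thm:cover}
Fix $a>0$ and assume (A1)--(A3). There are positive constants $C_1,C_2,c_0,C$,
depending only on $K$ and $a$, for which the following holds. Suppose that
$$q^5\le n_0\le n/4,\qquad1\le L\le n^{1/6},\qquad r\le c_0 .$$
Then there is an event $\cG$, determined by $\bX$, with
$\bbP(\cG^c)\le(np)^{-a}$, such that for every selection rule, every $j\in J$,
every $k\ne j$ and every $\alpha\in(0,1)$,
$$
\big|\bbP(\theta_{jk}\in\cC_{jk}\mid O)-(1-\alpha)\big|
\le C\sqrt r+\bbP(\cG^c\mid O)\qquad\text{almost surely.}
$$
\end{theorem}

The event $\cG$ is the same for all rules and all edges. This lets us condition on
a whole graph, even when each possible graph has exponentially small probability.

\begin{corollary}
\label{cor:graph}
In Theorem \ref{thm:cover}, let $J$ contain all nodes, and let the output be an
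edge set $\widehat E$. With probability at least $1-(np)^{-a/2}$,
$$
\max_{(j,k)\in\widehat E}
\big|\bbP(\theta_{jk}\in\cC_{jk}\mid\widehat E)-(1-\alpha)\big|
\le C\sqrt r+(np)^{-a/2}.
$$
Moreover, the false coverage rate \citep{by} satisfies
$$
\bbE\,\frac{|\{(j,k)\in\widehat E:\ \theta_{jk}\notin\cC_{jk}\}|}
{\max\{|\widehat E|,1\}}
\le\alpha+C\sqrt r+(np)^{-a}.
$$
\end{corollary}

\begin{proof}
The first claim is Markov's inequality applied to $\bbP(\cG^c\mid\widehat E)$. For
the second, condition on $\widehat E$, average the bound over its edges, and take
expectations.
\end{proof}

Suppose that $d\log(np)=o(\sqrt n)$ and $\log^5(np)=o(n)$. Then we can choose
$n_0\ge q^5$ and $L$ so that
\begin{equation}
n_0/n\to0,\qquad L\to\infty,\qquad L=o(n^{1/6}),\qquad r\to0 .
\label{eq:regime}
\end{equation}
Indeed, with $u_n=dq/\sqrt n$, take $n_0=\lceil\max\{n\sqrt{u_n},q^5\}\rceil$ and
$L=\min\{u_n^{-1/4},n^{1/7}\}$, which gives $r\le u_n^{1/4}$. A sparsity condition
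of this order is needed even without selection. In Gaussian graphs with bounded
spectrum and $p\ge d^{\nu}$, $\nu>2$, the minimax rate for one entry is
$\max\{n^{-1/2},d\log p/n\}$ when $d\log p/n$ is small \citep{ren}.

\subsection{Length}

Let $\sigma^2=[H(\beta)^{-1}]_{kk}$. This is the Cram\'er--Rao bound for
$\theta_{jk}$ in the nodewise model \eqref{eq:node} when there is no selection.
Define
$$I=v^\top H(\hb)v,\qquad\widetilde\theta=\hth+\frac{Z(U)}{\sqrt m\,I}.$$
Thus $\widetilde\theta$ is a one-step debiased estimator, and it does not depend
on the rule. Let $G_\vartheta$ be the normal law with mean
$\sqrt m(\vartheta-\widetilde\theta)$ and variance $1/I$, and let
$A=\{t-U:t\in\cT\}$.

\begin{theorem}
\label{thm:length}
Consider any sequence of models, edges and selection rules that satisfies the
conditions of Theorem \ref{thm:cover} and \eqref{eq:regime}, with $K$, $a$ and
$\alpha$ fixed. Then $I\sigma^2\to1$ in probability,
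$\sqrt n(\widetilde\theta-\theta)/\sigma\Rightarrow N(0,1)$, and the following
hold.
\begin{enumerate}
\item[(i)] For each fixed $h_0>0$, in probability,
$$
\sup_{\sqrt m|\vartheta-\theta|\le h_0}
\Big|F(\vartheta)-\frac{G_\vartheta(A\cap(-\infty,0])}{G_\vartheta(A)}\Big|\to0 .
$$
\item[(ii)] If $\liminf\bbP(O=o_n)>0$ for outputs $o_n$, then $\cC_{jk}$ has length
$O_P(n^{-1/2})$ conditional on $O=o_n$.
\item[(iii)] Suppose that $\bbP(O=o_n)\to1$ for some outputs $o_n$, or that
$\bbP([-b,b]\subset A)\to1$ for each fixed $b>0$. Then the endpoints of $\cC_{jk}$
are
$$\widetilde\theta\pm z\sigma/\sqrt n+o_P(n^{-1/2}),$$
where $z$ is the upper $\alpha/2$ normal quantile.
\end{enumerate}
\end{theorem}

Part (i) recovers the truncated Gaussian pivot of \citet{lee}, with the truncation
set found along the path. To interpret parts (ii) and (iii), let $O$ indicate
whether the edge is selected. Whatever algorithm is used, an edge selected with
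non-vanishing probability receives an interval of length $O_P(n^{-1/2})$. An edge
selected with probability tending to one receives, to first order, the interval it
would have had if it had been named in advance. Data splitting with half of the
sample would make that interval longer by a factor $\sqrt2$, and would also weaken
the selection.

\section{Conclusion}
\label{sec:con}

Conditional inference for selected edges is possible with mixed data, in high
dimensions, and after any algorithm that can be rerun. The reason is that a change
of about $\sqrt n$ entries moves the score for one edge by a standard deviation,
while a nodewise estimate with error $o(n^{-1/4})$ is accurate enough to weight a
change of that size.

The results have limits. Coverage is exact only when the nuisance error vanishes,
and Theorem \ref{thm:cover} is uninformative for outputs that occur mainly on the
rare event $\cG^c$. If the output is very detailed, then $\cT$ can be small and
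the interval long. Unbounded count variables are covered by Theorem
\ref{thm:pivot}, but they need not satisfy (A2). Finally, this paper is
theoretical, and the choice of $n_0$ and $L$ at moderate sample sizes calls for
numerical study.

\newpage
\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}
\appendix

\section{Proofs of Results}

We first prove the bound on sums along the path that was used in Theorem
\ref{thm:pivot}.

\begin{lemma}[Sums along the path]
\label{lem:path}
For any functions $\phi=(\phi_i)$ and slope $c$ determined by $\bX$,
$$
\bbE\Big[\sup_{0\le t\le L}\Big|\sum_i\{\phi_i(y_i(t))-\phi_i(y_i)\}-c(t-U)\Big|
\ \Big|\ \bX,\omega\Big]\le\cE(\phi,c).
$$
\end{lemma}

\begin{proof}
Assume $V=V(\phi)<\infty$ and condition on $(\bX,\omega,U)$. Consider $t=U+s$ with
$s\ge0$. Only rows with $g_i(y_i)<0$ can switch, and the sums below run over these
rows. Row $i$ switches after an exponential time $\sigma_i$ of rate $a_i$,
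independent of $\xi_i$. The process
$$
N(s)=\sum_i\big\{\xi_i\ind(\sigma_i\le s)-a_i\min(s,\sigma_i)\,\bbE\xi_i\big\}
$$
is a martingale in the filtration that reveals $\xi_i$ at time $\sigma_i$. It
satisfies $\bbE N(L)^2=\sum_i\bbP(\sigma_i\le L)\,\bbE\xi_i^2\le LV$. By Doob's
inequality, $\bbE\sup_{s\le L}|N(s)|\le2\sqrt{LV}$. Next,
$$
\sum_i\xi_i\ind(\sigma_i\le s)-sD^+(\phi)
=N(s)-\sum_ia_i(s-\sigma_i)^+\,\bbE\xi_i .
$$
Since $\bbE(L-\sigma_i)^+\le a_iL^2/2$, the last sum has expected supremum, in
absolute value, at most
$$
\frac{L^2}2\sum_ia_i^2|\bbE\xi_i|\le\frac{L^2}2\sqrt{\Gamma V}
=\frac12\sqrt{L^3\Gamma}\sqrt{LV}.
$$
The same argument applies to $t<U$, with $D^-$ in place of $D^+$. We add the two
bounds. Replacing the slopes $D^\pm$ by $c$ costs at most $L\max_\pm|D^\pm-c|$.
\end{proof}

The next two proofs share an identity. Suppose that $Q_i$, $g_i$ and $\phi_i$ are
obtained by evaluating $Q$, $g$ and $\phi$ at $x_i$. Let $(x,y)$ be a row with
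partner $y'$, and suppress $x$ in the notation. Under $\bbQ$, for every $\chi$
that is nonnegative or makes the terms integrable,
\begin{equation}
\bbE_{\bbQ}\,g^{\mp}(y)\chi(x,y')=\bbE_{\bbQ}\,g^{\pm}(y)\chi(x,y).
\label{eq:swap}
\end{equation}
Indeed, given $x$, both sides equal $\kappa\int\chi\,dQ^\pm$. Put
$\xi=\phi(y')-\phi(y)$ and
$$
\zeta^\pm=\pm g^\mp(y)\,\bbE[\xi\mid x,y],\qquad
\zeta^\circ=|g(y)|\,\bbE[\xi^2\mid x,y].
$$
Then $D^\pm(\phi)$ and $V(\phi)$ are $\sqrt m$ times the averages of $\zeta^\pm$
and $\zeta^\circ$ over the $m$ rows. By \eqref{eq:swap},
\begin{equation}
\bbE_{\bbQ}\,\zeta^+=\bbE_{\bbQ}\,\zeta^-=\bbE_{\bbQ}\,g\phi .
\label{eq:drift}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:np}]
Condition on the pilot rows and take $\phi=\ell$. By \eqref{eq:swap},
$\bbE_{\bbQ}\zeta^\circ\le4\bbE_{\bbQ}|g|\ell^2\le4K\varepsilon^2$. Also
$(\zeta^\pm)^2\le K\zeta^\circ$, so $\|\zeta^\pm\|_{L_2(\bbQ)}\le2K\varepsilon$.
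Under the true law, \eqref{eq:drift} and the Cauchy--Schwarz inequality give
$|\bbE\zeta^\pm|\le(1+2K)\varepsilon^2$. Using $\rho\le K$ and
$\varepsilon\ge m^{-1/2}$, we obtain
$$
\bbE|D^\pm(\ell)|\le C(\sqrt m\,\varepsilon^2+\varepsilon)
\le 2C\sqrt m\,\varepsilon^2,\qquad
\bbE V(\ell)\le C\sqrt m\,\varepsilon^2,\qquad L^3\Gamma\le K^3 .
$$
With $u=L\sqrt m\,\varepsilon^2$, the expectation of $\cE(\ell,0)$ is thus at most
a constant times $u+\sqrt u$. Theorem \ref{thm:pivot} gives the claim when
$u\le1$, and the claim is trivial when $u>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Below, $c$ and $C$ are positive constants depending only on $K$ and $a$, and they
may change from line to line. Put $\varepsilon=\sqrt d\,\lambda$, so that
$r=L\sqrt n\,\varepsilon^2$. Note that
$\lambda\le\varepsilon\le d\lambda\le r\le c_0$, and we take $c_0$ small.

We use the following form of Rosenthal's inequality
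\citep[Theorem 4.1]{pinelis}. For independent copies $\zeta_1,\dots,\zeta_N$ of
$\zeta$ and $s\ge2$,
\begin{equation}
\Big\|\sum_i(\zeta_i-\bbE\zeta)\Big\|_s
\le C\big(\sqrt{sN}\,\|\zeta\|_2+sN^{1/s}\|\zeta\|_s\big).
\label{eq:ros}
\end{equation}
Suppose that $q^5\le N\le n$ and that $\|\zeta\|_s\le Bs^b$ for all $s\ge1$. Take
$s=a'q$ and apply Markov's inequality. With probability at least $1-(np)^{-a'}$,
the sample mean is within $CB(\sqrt{q/N}+q^{b+1}/N)$ of $\bbE\zeta$. Hence
\begin{equation}
\Big|\frac1N\sum_i\zeta_i-\bbE\zeta\Big|\le
\begin{cases}CB\sqrt{q/N},&b\le2,\\ CB,&b=3.\end{cases}
\label{eq:conc}
\end{equation}
Over all nodes and edges we use at most $Cp^3$ events of this kind. We let $\cG$ be
their intersection, and choose $a'$ so that $\bbP(\cG^c)\le(np)^{-a}$.

\medskip\noindent{\bf STEP I: the nodewise Lasso.}
Let $\bar T_i$ be the value of $\bar T_\beta$ in row $i$ of the first pilot sample.
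By \eqref{eq:conc}, $\|n_0^{-1}\sum_i\bar T_i\|_\infty\le C_1\lambda/2$ if $C_1$ is
large enough. Define
$$
\Psi_i(\Delta)=\log\bbE[e^{\Delta^\top\bar T_i}\mid x_i]\ge0,\qquad
\bar s(\Delta)=\frac1{n_0}\sum_i\bbE\big[|\Delta^\top\bar T_i|\ \big|\ x_i\big].
$$
The loss at $\beta+\Delta$ minus the loss at $\beta$ equals
$n_0^{-1}\sum_i\{\Psi_i(\Delta)-\Delta^\top\bar T_i\}$. The penalized objective is
therefore coercive. It is also lower semicontinuous, so $\hb$ exists. For
$\Delta=\hb-\beta$ and $S$ the support of $\beta$, optimality gives
\begin{equation}
0\le\frac1{n_0}\sum_i\Psi_i(\Delta)
\le\frac{C_1\lambda}2\big(3\|\Delta_S\|_1-\|\Delta_{S^c}\|_1\big)
\le C\varepsilon\|\Delta\|_2 .
\label{eq:basic}
\end{equation}
In particular, $\|\Delta\|_1\le4\sqrt d\,\|\Delta\|_2$.

Let $W$ have mean zero and let $\eta\in[0,1]$. The variable
$h=1+\frac\eta2(\operatorname{sgn}W-\bbE\operatorname{sgn}W)$ is a probability
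density. By the Gibbs variational inequality and $\bbE h\log h\le\operatorname{Var}h$,
$$
\log\bbE e^W\ge\bbE hW-\bbE h\log h\ge\frac\eta2\,\bbE|W|-\frac{\eta^2}4 .
$$
Apply this given each $x_i$, with $\eta=\min\{\bar s(\Delta),1\}$. We obtain
\begin{equation}
\frac1{n_0}\sum_i\Psi_i(\Delta)\ge\frac14\,\bar s(\Delta)\min\{\bar s(\Delta),1\}.
\label{eq:lower}
\end{equation}

It remains to bound $\bar s$ from below. We apply Jensen's inequality,
symmetrization, and the contraction principle
\citep[Lemma 6.3 and Theorem 4.12]{lt}. With independent random signs
$\epsilon_i$ and $s=a'q$, they give
$$
\Big\|\sup_{\|u\|_1\le1}\big|\bar s(u)-\bbE|u^\top\bar T_\beta|\big|\Big\|_s
\le C\Big\|\max_l\Big|\frac1{n_0}\sum_i\epsilon_i\bar T_{il}\Big|\Big\|_s
\le C\lambda,
$$
where the last step uses \eqref{eq:ros}. By Markov's inequality we may include in
$\cG$ the event that the supremum is at most $C\lambda$. Condition (A3) implies
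that the eigenvalues of $H(\beta)$ are at least $1/K$. Together with (A2) and
$\bbE|W|\ge(\bbE W^2)^{3/2}/(\bbE W^4)^{1/2}$, this gives
$\bbE|u^\top\bar T_\beta|\ge c\|u\|_2$. Therefore
$$\bar s(\Delta)\ge(c-C\varepsilon)\|\Delta\|_2\ge c\|\Delta\|_2/2 .$$
Combining this with \eqref{eq:basic} and \eqref{eq:lower} yields
$\min\{\bar s(\Delta),1\}\le C\varepsilon<1$. Hence
\begin{equation}
\|\hb-\beta\|_2\le C\varepsilon,\qquad\|\hb-\beta\|_1\le Cd\lambda\le1/K .
\label{eq:rates}
\end{equation}

\medskip\noindent{\bf STEP II: the score direction.}
Condition on the first pilot sample and write $H=H(\hb)$. By \eqref{eq:rates},
conditions (A2) and (A3) hold at $\hb$. By \eqref{eq:conc} with $b=2$, every entry
of $\widehat H-H$ is at most $C\lambda$ in absolute value. Thus $H^{-1}e_k$ is
feasible if $C_2$ is large enough, and so
$$
\|\hw\|_1\le K,\qquad\|H\hw-e_k\|_\infty\le C\lambda,\qquad
|\hw_k-(H^{-1})_{kk}|\le C\lambda .
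$$
Since $(H^{-1})_{kk}\ge1/H_{kk}\ge c$, it follows that
\begin{equation}
v_k=1,\qquad\|v\|_1\le C,\qquad\max_{l\ne k}|(Hv)_l|\le C\lambda,\qquad
\Big|I-\frac1{(H^{-1})_{kk}}\Big|\le C\lambda .
\label{eq:dir}
\end{equation}

\medskip\noindent{\bf STEP III: change of measure.}
Now condition on both pilot samples. Here $\bbQ=\bbP_{\hb}$, and
$\rho=e^W/\bbE_{\bbQ}[e^W\mid x]$ with $W=(\beta-\hb)^\top\bar T_{\hb}$. The
denominator is at least one, and $\|W\|_{L_s(\bbQ)}\le C\varepsilon s$. Expanding
the exponential gives
$$
\bbE_{\bbQ}(\rho-1)^2\le\bbE_{\bbQ}\operatorname{Var}_{\bbQ}(e^W\mid x)
\le\bbE_{\bbQ}(e^W-1)^2\le C\varepsilon^2 .
$$
By the Cauchy--Schwarz inequality, any function $\chi$ of a row satisfies
\begin{equation}
|\bbE_\beta\chi-\bbE_{\bbQ}\chi|\le C\varepsilon\|\chi\|_{L_2(\bbQ)},\qquad
\|\chi\|_{L_s(\bbP_\beta)}\le C\|\chi\|_{L_{2s}(\bbQ)} .
\label{eq:change}
\end{equation}

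\medskip\noindent{\bf STEP IV: sums along the path.}
Let $\phi=u^\top\bar T_{\hb}$, where the vector $u$ is fixed given the pilot rows.
For $b\in\{1,2\}$ and $s\ge1$, the Cauchy--Schwarz inequality, \eqref{eq:swap} and
(A2) give
$$
\bbE_{\bbQ}|g(y)|^s|\phi(y')|^{bs}
\le\big(\bbE_{\bbQ}|g|^{2s-1}\big)^{1/2}\big(\bbE_{\bbQ}|g||\phi|^{2bs}\big)^{1/2}
\le\big(Cs^{b+1}\|u\|_2^b\big)^s .
$$
The same bound holds with $\phi(y)$ in place of $\phi(y')$. By Jensen's inequality
and \eqref{eq:change}, under both $\bbQ$ and $\bbP_\beta$,
$$
\|\zeta^\pm\|_s\le Cs^2\|u\|_2,\qquad\|\zeta^\circ\|_s\le Cs^3\|u\|_2^2,\qquad
\big\||g|^3\big\|_s\le Cs^3 .
$$
By \eqref{eq:drift} and \eqref{eq:change},
$|\bbE_\beta\zeta^\pm-u^\top Hv|\le C\varepsilon\|u\|_2$. We apply
\eqref{eq:conc} to the $m\ge n/2$ remaining rows and use
$\sqrt q\le\sqrt n\,\varepsilon$. This gives
$$
|D^\pm(\phi)-\sqrt m\,u^\top Hv|\le C\sqrt n\,\varepsilon\|u\|_2,\qquad
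V(\phi)\le C\sqrt n\,\|u\|_2^2,\qquad\Gamma\le C/\sqrt n .
$$
Since $L^3\le\sqrt n$ and $r\le1$, we conclude that
\begin{equation}
\cE\big(\phi,\ \sqrt m\,u^\top Hv\big)\le C\sqrt r\,\|u\|_2/\varepsilon .
\label{eq:E}
\end{equation}
For each edge we include these events in $\cG$ for two vectors, $u=v$ and
$$u=\delta:=\beta-\hb-(\theta-\hth)v .$$

\medskip\noindent{\bf STEP V: conclusion.}
In \eqref{eq:ell} we may take $\ell=\delta^\top\bar T_{\hb}$. By \eqref{eq:rates}
and \eqref{eq:dir}, we have $\delta_k=0$, $\|\delta\|_2\le C\varepsilon$ and
$\|\delta\|_1\le Cd\lambda$. Therefore
$|\delta^\top Hv|\le Cd\lambda^2=C\varepsilon^2$. On $\cG$, the bound \eqref{eq:E}
now gives
$$\cE(\ell,0)\le C\sqrt r+L\sqrt m\,|\delta^\top Hv|\le C\sqrt r .$$
The event that a pilot quantity is undefined lies in $\cF$ and is contained in
$\cG^c$, and on it we bound the coverage error by one. On its complement we apply
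the proof of Theorem \ref{thm:pivot}, which is conditional on $\cF$. The total
error is at most $C\sqrt r+\bbP(\cG^c\mid O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
We keep the notation of the previous proof and work on $\cG$, whose probability
tends to one.

\medskip\noindent{\bf The variance.}
For a unit vector $u$, let $\phi=u^\top\bar T_{\hb}$ and
$\bar\phi(x)=\bbE_\beta[\phi\mid x]$. Then
$$u^\top H(\beta)u=\bbE_\beta(\phi^2-\bar\phi\phi),\qquad
u^\top Hu=\bbE_{\bbQ}(\phi^2-\bar\phi\phi).$$
Both $\phi$ and $\bar\phi$ have bounded fourth moments under $\bbQ$. By
\eqref{eq:change}, the operator norm of $H(\beta)-H$ is at most $C\varepsilon$.
With \eqref{eq:dir} and (A3), this shows that $I\sigma^2\to1$ and that
$c\le I\le C$.

\medskip\noindent{\bf The density along the path.}
Let $R=\sup_t|Z(t)-Z(U)-I(t-U)|$. Lemma \ref{lem:path} and \eqref{eq:E} with $u=v$
give
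$$
R=O_P\Big(\frac{\sqrt r}{\sqrt n\,\varepsilon}\Big)=O_P\big(L^{1/2}n^{-1/4}\big).
$$
If $\sqrt m|\vartheta-\theta|\le h_0$, then
$\sqrt m|\vartheta-\hth|\le C\sqrt n\,\varepsilon+h_0$. By \eqref{eq:f}, for
$U+s\in[0,L]$,
$$
\Big|\log\frac{f_\vartheta(U+s)}{f_\vartheta(U)}
-I\sqrt m(\vartheta-\widetilde\theta)s+\frac{Is^2}2\Big|
\le(C\sqrt n\,\varepsilon+h_0+L)R=o_P(1),
$$
where we used \eqref{eq:regime}. Thus $s\mapsto f_\vartheta(U+s)$ is proportional
to the density of $G_\vartheta$, up to a factor $1+o_P(1)$ that is uniform over
the window and over these $\vartheta$. This proves (i). Step V and Lemma
\ref{lem:path} show that $\Lambda$ oscillates by $o_P(1)$. So the true density
$f_\theta e^\Lambda$ is approximated by that of $G_\theta$ in the same sense.

\medskip\noindent{\bf The center.}
Let $\mu=\sqrt m(\theta-\widetilde\theta)$. Let $F_0$ be the true distribution
function of $U$ given $(\cF,\Pi)$, evaluated at $U$. It is exactly uniform, and
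$$F_0=G_\theta([-U,0])/G_\theta([-U,L-U])+o_P(1).$$
Since $L\to\infty$, $\min\{U,L-U\}\to\infty$ in probability. When this minimum
exceeds one, the ratio is at most $G_\theta((-\infty,0])/G_\theta([0,1])$, which
tends to zero as $\mu\to\infty$. In the same way, the ratio tends to one as
$\mu\to-\infty$. As $F_0$ is uniform, $\mu=O_P(1)$. Hence
$G_\theta([-U,L-U])\to1$ and $F_0=\Phi(-\sqrt I\mu)+o_P(1)$, where $\Phi$ is the
standard normal distribution function. Because $m/n\to1$, this proves
$\sqrt n(\widetilde\theta-\theta)/\sigma\Rightarrow N(0,1)$.

\medskip\noindent{\bf Part (ii).}
Let $M$ be the mass of $\cT$ under the true law of $U$ given $(\cF,\Pi)$. On
$\{O=o_n\}$ we have $M=\bbP(O=o_n\mid\cF,\Pi)$. Consequently
$\bbP(O=o_n,\ M<\eta)\le\eta$ for every $\eta>0$. Let $F_1$ be the true
distribution function of $U$ given $(\cF,\Pi,O)$, evaluated at $U$. It is uniform
given $O$, and
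$$
G_\theta(A\cap(-\infty,0])=MF_1(1+o_P(1)),\qquad
G_\theta(A\cap(0,\infty))=M(1-F_1)(1+o_P(1)).
$$
For small $\eta$, both masses therefore exceed $\eta$ with probability close to
one, conditional on $O=o_n$ and for large $n$.

The density of $G_\theta$ is at most $\sqrt I$. On this event, $A$ thus has
$G_\theta$-mass at least $\eta/2$ to the right of $s_0=\eta/(2\sqrt I)$. Passing
from $\theta$ to $\vartheta=\theta+h_0/\sqrt m$ multiplies the density at $s$ by a
constant times $e^{Ih_0s}$. Hence
$$
\frac{G_\vartheta(A\cap(-\infty,0])}{G_\vartheta(A)}\le\frac2\eta\,e^{-Ih_0s_0},
$$
which is below $\alpha/4$ for a large fixed $h_0$. By (i), $F(\vartheta)<\alpha/2$
outside a further event of vanishing probability. Likewise
$F(\theta-h_0/\sqrt m)>1-\alpha/2$. Since $F$ is monotone, $\cC_{jk}$ lies within
$h_0/\sqrt m$ of $\theta$.

\medskip\noindent{\bf Part (iii).}
If $\bbP(O=o_n)\to1$, then $M\to1$ and so $G_\theta(A)\to1$ in probability. Under
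the second hypothesis, $G_\theta(A)\to1$ because $\mu=O_P(1)$. For
$\sqrt m|\vartheta-\theta|\le h_0$, the ratio $dG_\vartheta/dG_\theta$ is bounded
in $L_2(G_\theta)$, so $G_\vartheta(A)\to1$ uniformly. By (i),
$$
F(\vartheta)=\Phi\big(\sqrt{mI}\,(\widetilde\theta-\vartheta)\big)+o_P(1)
$$
uniformly on each such range. The stated endpoints follow from the monotonicity of
$F$, the tightness of $\mu$, and $mI\sigma^2/n\to1$.
\end{proof}

\end{document}
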